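\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{porism}[theorem]{Porism}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Wh}{Wh}

\title{Deciding geometricity by bounding the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering, Qing, and Wigglesworth proved that one can decide whether an outer automorphism of a free group is induced by a homeomorphism of a compact surface. We give a short proof. From the periodic conjugacy classes, which Feighn and Handel showed to be computable, we obtain a bound on the boundary length of some realizing surface. The algorithm is then a finite search. The bound comes from a count in the universal cover and a pigeonhole argument with Whitehead graphs. The same argument decides whether a finitely generated group of outer automorphisms is realized on a single surface.
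\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group with a fixed finite basis. A \emph{marked surface} is a compact connected surface $\Sigma$ with an identification $\pi_1\Sigma\cong\F$. An element of $\Out(\F)$ is \emph{geometric} if some homeomorphism of some marked surface induces it. The surface may be non-orientable, and the homeomorphism may reverse orientation or permute boundary components. We give a new proof of the following theorem of Bering, Qing, and Wigglesworth~\cite{BQW}.

\begin{introthm}\label{thm:A}
There is an algorithm that takes $\phi\in\Out(\F)$ and decides whether $\phi$ is geometric. If it is, the algorithm produces a marked surface and a homeomorphism of it inducing $\phi$.
\end{introthm}

A single marked surface is easy to test: $\phi$ must permute the conjugacy classes of its boundary curves, up to inversion. The problem is to know when to stop testing, and we solve it with a length bound. Call a subgroup of $\Out(\F)$ \emph{geometric} if all its elements are realized on one marked surface.

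\begin{introthm}\label{thm:B}
From $\phi_1,\dots,\phi_r\in\Out(\F)$ one can compute an integer $B$ with the following property. If $\langle\phi_1,\dots,\phi_r\rangle$ is geometric, then it is realized on a marked surface whose boundary curves have total cyclically reduced word length at most $B$.
\end{introthm}

\subsection*{History}
Bestvina and Handel showed that a fully irreducible outer automorphism is geometric exactly when it has a nontrivial periodic conjugacy class~\cite{BH}. Ye treated polynomially growing outer automorphisms up to passing to a power~\cite{Ye}. The general proof in~\cite{BQW} has two stages. A rotationless power is analyzed through the strata of a completely split train track map, geometric models for those strata, and the Recognition Theorem. Roots are then handled with the Guirardel core and the equivariant Whitehead algorithm of Krsti\'c, Lustig, and Vogtmann~\cite{KLV}.

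\subsection*{Key tools}
We keep one deep input from that proof, Feighn and Handel's computation of the periodic conjugacy classes (Theorem~\ref{thm:FH}). It is a statement about arbitrary outer automorphisms, with no surface in it, and we use only its output, a finite list of subgroups. The other tools just named are not needed, and neither is any lemma of~\cite{BQW}. What else we quote for Theorem~\ref{thm:A} is classical: Stallings folds, the Dehn--Nielsen--Baer theorem, the Alexander method, and the realization of finite groups on graphs.

\subsubsection*{Bounding the periodic subsurface}
Suppose that $\phi$ is realized on $\Sigma$, and let $W$ be the union of the Nielsen--Thurston pieces on which it has finite order. A direct count bounds the Stallings graph of $W$, the curves along which $W$ is attached, and the part of $\partial\Sigma$ outside $W$ (Proposition~\ref{prop:count}). We never have to find $W$, show that it is independent of $\Sigma$, or examine the dynamics on its complement.

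\subsubsection*{Shortening the rest of the boundary}
The part of $\partial\Sigma$ inside $W$ can be arbitrarily long. Following an idea of~\cite[\S\S5, 7]{BQW}, we replace $W$ by another surface attached along the same curves. Where that paper appeals to~\cite{KLV}, we unfold a graph equivariantly and apply the pigeonhole principle (Proposition~\ref{prop:complete}). The link between folds and cut vertices of Whitehead graphs is taken from Wilton~\cite[\S2]{Wil} and Heusener--Weidmann~\cite{HW}. The general plan of bounding an invariant object and then searching for it was used for periodic free factors by Clay, Mangahas, and Pettet~\cite{CMP}.

\subsection*{Finitely generated subgroups}
The introduction of~\cite{BQW} asks whether the algorithm extends to finitely generated subgroups, and settles a special case. Our argument covers subgroups with no change beyond one further citation, in Lemma~\ref{lem:subgroups}. The resulting statement appears to be new.

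\begin{introthm}\label{thm:C}
There is an algorithm that decides whether a finitely generated subgroup of $\Out(\F)$ is geometric. If it is, the algorithm produces a marked surface and homeomorphisms of it inducing the generators.
\end{introthm}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the quoted results. The two estimates are proved, independently of each other, in Sections~\ref{sec:periodic} and~\ref{sec:complete}. Section~\ref{sec:decide} combines them and gives the algorithm. Section~\ref{sec:example} contains an example.

\section{Preliminaries}\label{sec:prelim}

The disc and the annulus realize everything in ranks $0$ and $1$, so we assume that $\F$ has rank at least $2$. Let $R$ be the rose on the given basis and $T$ its universal cover. Fix $H=\langle\phi_1,\dots,\phi_r\rangle\le\Out(\F)$. For Theorem~\ref{thm:A}, take $r=1$.

\subsection{Graphs and circuits}
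Apart from covering spaces, graphs are finite, and they may be disconnected. We write $|X|$ for the number of edges of $X$. Maps between graphs send vertices to vertices and edges to edge paths; a \emph{morphism} sends edges to edges. One can decide whether two maps are homotopic. By Stallings folding~\cite{Sta} one can also decide whether a map is a homotopy equivalence, and invert it if so.

A \emph{circuit} is an immersed closed edge path, up to cyclic permutation and reversal. The total length of a finite set $\lambda$ of circuits is $|\lambda|$. Every essential loop tightens to a unique circuit, so homotopy equivalences induce bijections on circuits. The circuits of $R$ are the nontrivial conjugacy classes of $\F$ up to inversion.

In this paper a \emph{core graph} has no vertex of valence less than $2$ and no circle component. Its \emph{branch vertices} are those of valence at least $3$. Erasing the other vertices of a core graph $X$ leaves at most $3|\chi(X)|$ edges. So the valences of the branch vertices add up to at most
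\[ D(X)=6|\chi(X)|. \]

\subsection{Boundary systems}
\begin{definition}
A set $\lambda$ of circuits in a core graph $X$ is a \emph{boundary system} if there are a compact surface $S$ and a homotopy equivalence $S\to X$ such that $\lambda$ is the set of circuits of the components of $\partial S$.
\end{definition}

The components of $S$ have negative Euler characteristic, so distinct boundary components give distinct circuits. Homotopy equivalences carry boundary systems to boundary systems.

\begin{theorem}[Dehn--Nielsen--Baer; see {\cite[Theorem 13.1]{Hem}}]\label{thm:DNB}
An element of $\Out(\F)$ is induced by a homeomorphism of a marked surface $\Sigma$, orientable or not, if and only if it permutes the circuits of the components of $\partial\Sigma$.
\end{theorem}

Thus $H$ is geometric if and only if it preserves a boundary system in $R$.

A \emph{ribbon graph} is a graph thickened to a surface, with a disc for each vertex and a possibly twisted band for each edge. The boundary of the surface traces closed edge paths, the \emph{boundary paths}, which together cross each edge twice. The next lemma is standard; compare~\cite{Cul81}.

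\begin{lemma}\label{lem:ribbon}
Let $\lambda$ be a boundary system in a core graph $X$. There are a ribbon graph $\Gamma$ and a morphism $q\colon\Gamma\to X$ that is a homotopy equivalence and carries the boundary paths to $\lambda$ without cancellation. In particular $|\lambda|=2|\Gamma|$.
\end{lemma}

\begin{proof}
Homotope the equivalence $h\colon S\to X$ so that it traces $\lambda$ on $\partial S$ and is transverse to the set $M$ of midpoints of edges. Since $h$ is $\pi_1$-injective, any circle in $h^{-1}(M)$ bounds a disc. Since $X$ is aspherical, such circles can be removed by a homotopy rel $\partial S$. Now $h^{-1}(M)$ consists of arcs. Each complementary region is $\pi_1$-injective and maps into the contractible star of a vertex, so it is a disc. Take $\Gamma$ to be the graph dual to the arcs, with the morphism induced by $h$.
\end{proof}

\subsection{Finite groups of homotopy equivalences}
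For a core graph $Z$, let $\cE(Z)$ be the group of homotopy classes of homotopy equivalences $Z\to Z$.

\begin{theorem}[Realization~\cite{Cul84,Zim}]\label{thm:real}
Every finite subgroup $A\le\cE(Z)$ acts by automorphisms on a core graph $X$ that admits a homotopy equivalence $X\to Z$ which is $A$-equivariant up to homotopy.
\end{theorem}

The references treat connected $Z$. In general, for each orbit of components, realize the action of the stabilizer $A_1$ of one component on a graph $X_1$, and use $A\times_{A_1}X_1$.

The theorem is effective. After the vertices of valence $2$ are erased, $A$ acts faithfully on at most $D(Z)$ oriented edges of $X$, so $|A|\le D(Z)!$. By listing products we can therefore decide whether given elements of $\cE(Z)$ generate a finite group. If they do, an exhaustive search finds $X$, the action, and the map.

\subsection{Periodic conjugacy classes}
\begin{theorem}[Feighn--Handel]\label{thm:FH}
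From $\phi\in\Out(\F)$ one can compute finitely many finitely generated subgroups of $\F$ such that a nontrivial conjugacy class is $\phi$-periodic if and only if it meets one of them.
\end{theorem}

In detail, a computable power $\psi$ of $\phi$ is rotationless~\cite[\S3]{FH18}, and every $\psi$-periodic class is $\psi$-fixed~\cite[Lemma 3.30]{FH11}. One can compute a finite graph immersed in a marked graph whose closed paths represent exactly the $\psi$-fixed classes~\cite[\S\S1, 9, 10]{FH18}. The subgroups are the fundamental groups of its components.

Call a nontrivial conjugacy class \emph{periodic} if its $H$-orbit is finite. Roots in $\F$ are unique, so an element and its nontrivial powers are periodic together.

\begin{lemma}\label{lem:subgroups}
One can compute nontrivial finitely generated subgroups $K_1,\dots,K_s$ of $\F$ such that a nontrivial conjugacy class is periodic if and only if it meets some $K_i$.
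\end{lemma}

\begin{proof}
For $r=1$ this is Theorem~\ref{thm:FH}. In general, compute Schreier generators $\psi_1,\dots,\psi_t$ for the finite-index subgroup of $H$ that acts trivially on $H_1(\F;\Z/3)$. Handel and Mosher proved that an outer automorphism acting trivially on $H_1(\F;\Z/3)$ fixes each of its periodic conjugacy classes~\cite[Theorem II.4.1]{HM}. So a class is periodic if and only if it is $\psi_j$-periodic for every $j$. For each $j$, represent the subgroups of Theorem~\ref{thm:FH} by a finite graph immersed in $R$. Take the fundamental groups of the non-contractible components of the fiber product of these $t$ graphs.
\end{proof}

For a nontrivial finitely generated $K\le\F$, let $T_K\subseteq T$ be the minimal $K$-invariant subtree. The quotient $T_K/K$ is the \emph{Stallings graph} of $K$, and it immerses in $R$. All we retain from Lemma~\ref{lem:subgroups} for the algorithm is the integer
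\[ y=\sum_{i=1}^s|T_{K_i}/K_i|. \]

\section{The periodic subsurface}\label{sec:periodic}

In this section $H$ is realized on a marked surface $\Sigma$, which we give a hyperbolic metric with geodesic boundary. A \emph{geodesic} in $\Sigma$ means a primitive closed geodesic. Two geodesics, possibly equal, \emph{cross} if they meet transversely. Homeomorphisms act on the set of geodesics and preserve crossing.

\subsection{Cutting the surface}
We use a form of the canonical reduction system~\cite{BLM,HT}. Let $\cR$ be the set of periodic geodesics that cross no periodic geodesic. Its members are simple and disjoint, so it is finite. It is $H$-invariant and contains the components of $\partial\Sigma$.

Cut $\Sigma$ along the interior members of $\cR$ and call the resulting compact hyperbolic surfaces \emph{pieces}. A one-sided geodesic gives rise to one boundary circle, which covers it twice. A piece is \emph{periodic} if its interior contains a periodic geodesic. Let $W$ be the disjoint union of the periodic pieces and $P$ the disjoint union of the others; either may be empty. Represent each $\phi_j$ by a diffeomorphism $g_j$ preserving $\bigcup\cR$. It induces homeomorphisms of $W$ and of $P$.

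\begin{lemma}\label{lem:finite}
The homotopy classes of the maps $g_j|_W$ generate a finite group. In particular, every essential loop in $W$ is periodic.
\end{lemma}

\begin{proof}
Recall that a finite connected union $U$ of geodesics with a crossing \emph{fills} an essential subsurface $S(U)$, obtained from a regular neighborhood of $U$ by adding the complementary discs. Up to isotopy, $S(U)$ is natural under homeomorphisms. The mapping classes of $S(U)$ that fix each curve of $U$ form a finite group. This is the Alexander method~\cite[\S2.3]{FM}, applied in the orientation cover if necessary.

Let $Q$ be a periodic piece. A periodic geodesic in its interior is not in $\cR$, so it crosses a periodic geodesic, which also lies in the interior of $Q$. Among the unions $U$ as above that consist of periodic geodesics in the interior of $Q$, choose one with $S(U)$ maximal. This is possible because increasing chains of essential subsurfaces stabilize up to isotopy.

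A finite-index subgroup of $H$ fixes each curve of $U$, so the geodesics underlying the boundary curves of $S(U)$ are periodic. A periodic geodesic crossing one of them would cross $U$, and adding it to $U$ would enlarge $S(U)$. So these geodesics belong to $\cR$, and $U$ fills $Q$. A finite-index subgroup of $\langle g_1,\dots,g_r\rangle$ preserves $Q$ and the class of each curve of $U$, and hence acts on $Q$ through a finite group of mapping classes. There are only finitely many pieces, so the lemma follows.
\end{proof}

\subsection{Counting edges}
Let $Z$ be the disjoint union of the Stallings graphs of the groups $\pi_1Q\le\F$, one for each periodic piece $Q$. It is a core graph, with an immersion $p\colon Z\to R$ and a homotopy equivalence $W\to Z$ compatible with the marking.

The \emph{frontier} of $W$ is the union of the components of $\partial W$ that do not come from $\partial\Sigma$. Let $\cC$ be the set of their circuits in $Z$. Let $\cB$ be the set of circuits in $R$ of the components of $\partial\Sigma$ that lie in $P$.

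\begin{proposition}\label{prop:count}
We have $|Z|\le y$, $|\cB|\le y$, and $|\cC|\le y^2$.
\end{proposition}

\begin{proof}
View the universal cover $\widetilde\Sigma$ as a convex subset of $\HH^2$, and identify its limit set $\Lambda\subset\partial\HH^2$ with $\partial T$. The complementary intervals of $\Lambda$ are cut off by the boundary lines of $\widetilde\Sigma$. Call the lifts of members of $\cR$ \emph{walls}, and the closures of the components of their complement in $\widetilde\Sigma$ \emph{chambers}. Chambers are the universal covers of pieces, and those covering periodic pieces are called periodic.

An edge $e$ of $T$ partitions $\Lambda$ into two closed sets. Say that $e$ \emph{splits} a subset of $\widetilde\Sigma$ if the ideal boundary of that subset meets both. For a nontrivial finitely generated $K\le\F$, the edges of $T_K$ are exactly those that split the convex hull of the limit set of $K$, which we call the \emph{hull} of $K$.

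Let $E$ contain one edge from each $\F$-orbit of edges of $T$. Suppose $\F$ acts on a set $\Omega$ with finitely many orbits and nontrivial finitely generated stabilizers $K_\omega$. Counting orbits of pairs $(\omega,e)$ with $e\subset T_{K_\omega}$ in two ways gives
\begin{equation}\label{eq:count}
\sum_{\omega\in\Omega/\F}|T_{K_\omega}/K_\omega|
=\sum_{e\in E}\#\{\omega\in\Omega : e\text{ splits the hull of }K_\omega\}.
\end{equation}

Apply this first to $\Omega=\bigsqcup_i\F/K_i$. The hull of $uK_iu^{-1}$, indexed by the coset $uK_i$, will be called a \emph{sheet}. If $y_e$ is the number of sheets split by $e$, then $\sum_{e\in E}y_e=y$. By Lemma~\ref{lem:subgroups}, every lift of a periodic geodesic lies in a sheet. We claim:
\begin{itemize}
\item[$(*)$] A sheet is either a wall or is contained in a unique chamber, and in the second case that chamber is periodic.
\end{itemize}
Indeed, let $K=uK_iu^{-1}$. The axes of its elements are lifts of periodic geodesics, so they cross no wall. Their endpoint pairs are dense among pairs of distinct limit points of $K$. So the hull of $K$ lies on one side of every wall, and is either a wall or contained in a unique chamber. In the second case $K$ has an axis that is not a wall: the hull itself if $K$ is cyclic, and one of two crossing axes otherwise. This axis lies in the interior of the chamber, which proves $(*)$.

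Now fix $e\in E$. By~\eqref{eq:count}, the three inequalities follow from the three counts below.

\smallskip
\emph{The edge $e$ splits at most $y_e$ periodic chambers.}
Let $\widetilde Q$ be such a chamber, covering $Q$. Every edge of the Stallings graph of $\pi_1Q$ lies on infinitely many root-free circuits, and only finitely many of these are peripheral in $Q$. So $e$ splits an axis in the interior of $\widetilde Q$. By Lemma~\ref{lem:finite} this axis lies in a sheet. That sheet is split by $e$, and it determines $\widetilde Q$ by $(*)$.

\smallskip
\emph{The edge $e$ splits at most $y_e$ lines of $\partial\widetilde\Sigma$ that lie in non-periodic chambers.}
Such a line lies in a sheet and in no periodic chamber. By $(*)$ it equals that sheet.

\smallskip
\emph{There are at most $y_e^2$ pairs $(\widetilde Q,l)$, where $\widetilde Q$ is a periodic chamber and $l$ is a wall of $\widetilde Q$ that is split by $e$ and is not in $\partial\widetilde\Sigma$.}
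These pairs are the lifts of frontier circles split by $e$. Since $e$ also splits $\widetilde Q$, there are at most $y_e$ choices for $\widetilde Q$. Fix one. Let $I\subset\partial\HH^2$ be the closed arc cut off by $l$ on the side away from $\widetilde Q$. The edge $e$ partitions $\Lambda\cap I$ into two closed sets, each containing one endpoint of $I$. Moving along $I$, take the first point of the second set and the last point of the first set before it. These two points bound a complementary interval of $\Lambda$. They are therefore the endpoints of a line $l'$ of $\partial\widetilde\Sigma$, which is split by $e$ and lies strictly beyond $l$.

Boundary curves of $\Sigma$ are periodic, so $l'$ lies in a sheet. This sheet is split by $e$, and by $(*)$ it lies in the closed half-plane beyond $l$. The half-planes beyond distinct walls of $\widetilde Q$ are disjoint, so the sheet determines $l$. Hence there are at most $y_e$ choices for $l$.
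\end{proof}

\section{Completing a boundary system equivariantly}\label{sec:complete}

This section concerns only finite groups acting on graphs.

\begin{proposition}\label{prop:complete}
Given a core graph $Z$, maps $\alpha_1,\dots,\alpha_r\colon Z\to Z$, and a finite set $\cC$ of circuits in $Z$, one can compute an integer $b$ with the following property. Suppose the $\alpha_j$ are homotopy equivalences that generate a finite subgroup $A\le\cE(Z)$. If $\cC$ is contained in an $A$-invariant boundary system, then it is contained in one of length at most $b$.
\end{proposition}

\subsection{Whitehead graphs and unfolding}
A graph is \emph{two-colored} if its vertices are colored black and white and every edge has one end of each color. Group actions on two-colored graphs are required to preserve the colors.

Let $\lambda$ be a set of circuits in a two-colored graph $X$. The \emph{Whitehead graph} $\Wh(v)$ at a vertex $v$ has the edges of $X$ at $v$ as its vertices. Each passage of $\lambda$ through $v$ contributes an edge of $\Wh(v)$, joining the two edges of $X$ that it uses. There are no loops, because circuits are immersed.

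\begin{lemma}\label{lem:cut}
Let $\lambda$ be a boundary system in a two-colored core graph $X$. Then all Whitehead graphs are connected and $|\lambda|\ge2|X|$. If equality holds, $\lambda$ crosses each edge exactly twice. Otherwise some Whitehead graph has a cut vertex.
\end{lemma}

\begin{proof}
Take $q\colon\Gamma\to X$ from Lemma~\ref{lem:ribbon} and pull back the coloring. The Whitehead graphs of the boundary paths in $\Gamma$ are cycles. Factor $q$ into Stallings folds followed by an immersion. Each fold identifies two edges $e_1,e_2$ with a common end $u$. Their other ends $v_1,v_2$ are distinct, because $q$ is $\pi_1$-injective. The final immersion is a homotopy equivalence onto a core graph, so it is an isomorphism. The boundary paths are immersed at every stage, since they are immersed in $X$.

A fold identifies two vertices of $\Wh(u)$, and wedges $\Wh(v_1)$ and $\Wh(v_2)$ together at $e_1=e_2$. So Whitehead graphs stay connected. Each summand has at least two vertices, so the wedge point is a cut vertex. If there are no folds, then $X=\Gamma$ and each edge is crossed twice. Otherwise $|\lambda|=2|\Gamma|>2|X|$, and the last fold supplies a cut vertex.
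\end{proof}

For circuits in a core graph $X$ we use a second length: $\ell(\gamma)$ is the number of visits of $\gamma$ to branch vertices. It is the length after the vertices of valence $2$ are erased, and $\ell(\gamma)\le|\gamma|\le|X|\,\ell(\gamma)$. We extend $\ell$ additively to sets of circuits.

\begin{lemma}\label{lem:unfold}
Let a finite group $A$ act on a two-colored core graph $X$, preserving a boundary system $\lambda$ with $|\lambda|>2|X|$. Then there are a two-colored core graph $X'$ with an $A$-action and an equivariant morphism $\pi\colon X'\to X$ such that:
\begin{enumerate}
\item $\pi$ is a homotopy equivalence and $|X'|>|X|$;
\item each circuit of $\lambda$ lifts to a circuit of $X'$ of the same length;
\item for every circuit $\gamma$ of $X'$, the tightened image satisfies $\ell(\pi\gamma)\le D(X)\,\ell(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, some vertex, say a black one, has a cut vertex in its Whitehead graph. For every black vertex $v$, decompose $\Wh(v)$ into its \emph{blocks}, the maximal connected subgraphs with no cut vertex of their own. Each edge of $\Wh(v)$ lies in exactly one block. Since $\Wh(v)$ is connected, the incidence graph between its vertices and its blocks is a tree.

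The white vertices of $X'$ are those of $X$. The black vertices of $X'$ are the blocks $\beta$ of the graphs $\Wh(v)$, for $v$ black. For each vertex $e$ of $\beta$, the graph $X'$ has an edge $(e,\beta)$ joining $\beta$ to the white end of $e$. Put $\pi(\beta)=v$ and $\pi(e,\beta)=e$. The construction is canonical, so $A$ acts on $X'$ and $\pi$ is equivariant.

We have replaced the star of each black vertex by an incidence tree, attached to the white vertices along the same finite set. On that tree, $\pi$ is a map to the star that is the identity on this set. Hence $\pi$ is a homotopy equivalence. Every block has at least two vertices, so $X'$ is a core graph. A cut vertex lies in at least two blocks, so $|X'|>|X|$. This proves (1).

A passage of $\lambda$ through a black vertex, along edges $e$ and $e'$, belongs to a unique block $\beta$. Lifting it to $(e,\beta),(e',\beta)$ gives (2).

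The number of blocks of $\Wh(v)$ is less than the valence of $v$. So at most $D(X)$ vertices of $X'$ map to branch vertices of $X$. A circuit $\gamma$ in $X'$ consists of $\ell(\gamma)$ half-open arcs running between consecutive branch vertices, and each arc visits each vertex at most once. Its image therefore visits branch vertices at most $D(X)\ell(\gamma)$ times. Tightening cannot increase this number, which proves (3).
\end{proof}

\subsection{The pigeonhole argument}
\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Decide whether the $\alpha_j$ are homotopy equivalences generating a finite group $A$. If not, put $b=0$. If so, find an $A$-graph $X_0$ and a map $h\colon X_0\to Z$ as in Theorem~\ref{thm:real}. After subdividing each edge, we may assume that $X_0$ is two-colored. Let $\cC_0$ be the set of circuits in $X_0$ corresponding to $\cC$, and put $D=D(X_0)$.

A \emph{state} consists of a graph of Euler characteristic $\chi(X_0)$ with all valences at least $3$, an action of $A$ on it, and a set of circuits of total length at most $|\cC_0|$. The number $N$ of states, up to isomorphism, is finite and computable.

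Suppose $\cC_0$ is contained in an invariant boundary system $\lambda_0$. Apply Lemma~\ref{lem:unfold} repeatedly, lifting the circuits each time. This gives graphs
\[ X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots \]
with invariant boundary systems $\lambda_i\supseteq\cC_i$ satisfying $|\lambda_i|=|\lambda_0|$ and $|\cC_i|=|\cC_0|$. The numbers $|X_i|$ increase and are at most $|\lambda_0|/2$. So the process stops at some $X_k$, where $\lambda_k$ crosses every edge exactly twice. In particular $\ell(\lambda_k)\le D$.

Let $m_i$ be the least value of $\ell$ on an $A$-invariant boundary system in $X_i$ that contains $\cC_i$. Then $m_k\le D$. Pushing a minimizer forward from $X_{i+1}$ to $X_i$ and using Lemma~\ref{lem:unfold}(3) gives $m_i\le Dm_{i+1}$.

Erasing the vertices of valence $2$ turns $(X_i,\cC_i)$ into a state, and $m_i$ depends only on that state. So the sequence $m_0,\dots,m_k$ takes at most $N$ values. Delete the stretches between repeated values. What remains is a sequence of at most $N$ terms, with the same first and last values, in which each term is at most $D$ times the next. Thus $m_0\le D^N$. We may take $b=L_h\,|X_0|\,D^N$, where $L_h$ is the greatest length of the $h$-image of an edge.
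\end{proof}

\section{Deciding geometricity}\label{sec:decide}

\subsection{The length bound}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Compute $y$. Represent each $\phi_j$ by a map $f_j\colon R\to R$, and let $L$ bound the lengths of the images of edges under these maps. List all tuples $(Z,\alpha_1,\dots,\alpha_r,\cC)$ in which
\begin{itemize}
\item $Z$ is a core graph with $|Z|\le y$;
\item each $\alpha_j\colon Z\to Z$ sends edges to paths of length at most $L$;
\item $\cC$ is a set of circuits in $Z$ with $|\cC|\le y^2$.
\end{itemize}
The list is finite. Let $b$ be the largest of the numbers that Proposition~\ref{prop:complete} assigns to its members, or $0$ if it is empty. Set $B=y+b$.

Suppose $H$ is realized on $\Sigma$, and take $W,P,Z,p,\cB,\cC$ from Section~\ref{sec:periodic}. If $W$ is empty, then $\cB$ is the whole boundary, and we are done by Proposition~\ref{prop:count}. So assume that $W$ is nonempty.

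Under the equivalence $W\to Z$, each $g_j|_W$ corresponds to a map $\alpha_j\colon Z\to Z$ with $p\alpha_j\simeq f_jp$. The immersion $p$ extends to a covering $\widehat Z\to R$, where $\widehat Z$ is $Z$ with trees attached. By homotopy lifting, $\alpha_j$ is homotopic in $\widehat Z$ to a lift of $f_jp$. Composing this lift with the retraction onto $Z$, we may assume that $\alpha_j$ sends edges to paths of length at most $L$. By Proposition~\ref{prop:count}, the tuple $(Z,\alpha_1,\dots,\alpha_r,\cC)$ is on our list.

The $\alpha_j$ generate a finite group $A$ by Lemma~\ref{lem:finite}, and $\partial W$ gives an $A$-invariant boundary system containing $\cC$. So there is an $A$-invariant boundary system $\lambda\supseteq\cC$ with $|\lambda|\le b$. Let $W'$ be a surface realizing $\lambda$, and let $u\colon W'\to W$ be the resulting homotopy equivalence.

Homotope $u$ so that it maps the boundary circles corresponding to $\cC$ homeomorphically onto the frontier of $W$, and use it to identify them with the frontier. Then $u$ is a homotopy equivalence rel the frontier~\cite[Proposition 0.19]{Hat}. The surface $\Sigma$ is recovered from $W\sqcup P$ by gluing boundary circles. Perform the same gluings on $W'\sqcup P$ to obtain a surface $\Sigma'$. The map $u\sqcup\mathrm{id}$ induces a homotopy equivalence $\Sigma'\to\Sigma$, which marks $\Sigma'$.

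The boundary system of $\Sigma'$ in $R$ is $\cB\cup p(\lambda\setminus\cC)$, and its length is at most $y+b$. The $g_j$ preserve $\cB$ and $\cC$, the $\alpha_j$ preserve $\lambda$, and $p\alpha_j\simeq f_jp$. So this boundary system is $H$-invariant, and $H$ is realized on $\Sigma'$ by Theorem~\ref{thm:DNB}.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[h]
\caption{Decide whether $\langle\phi_1,\dots,\phi_r\rangle$ is geometric.}\label{alg}
\begin{algorithmic}[1]
\Procedure{Geometric?}{$\phi_1,\dots,\phi_r$}
\State $B\gets$ the integer of Theorem~\ref{thm:B}
\For{each connected ribbon graph $\Gamma$ with $2|\Gamma|\le B$}
\For{each morphism $q\colon\Gamma\to R$ that is a homotopy equivalence}
\State $\lambda\gets$ the circuits of the $q$-images of the boundary paths
\If{$\phi_j(\lambda)=\lambda$ for all $j$}
\State \Return \texttt{Yes} and $(\Gamma,q)$
\EndIf
\EndFor
\EndFor
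\State \Return \texttt{No}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} halts, and it returns \texttt{Yes} exactly when $H$ is geometric.
\end{theorem}

\begin{proof}
Both loops are finite and each test is decidable. If a pair $(\Gamma,q)$ is returned, then $H$ is realized on the thickening of $\Gamma$, marked by $q$, by Theorem~\ref{thm:DNB}. Conversely, if $H$ is geometric, it preserves a boundary system of length at most $B$ by Theorem~\ref{thm:B}. Lemma~\ref{lem:ribbon} then provides a pair $(\Gamma,q)$ that passes the test.
\end{proof}

\begin{porism}\label{por:witness}
If $H$ is geometric, one can compute a marked surface and homeomorphisms of it inducing $\phi_1,\dots,\phi_r$.
\end{porism}

\begin{proof}
Triangulate the thickening of the returned ribbon graph. Every mapping class is represented by a simplicial isomorphism between two subdivisions of this triangulation, whose vertices may be taken rational. Enumerate these isomorphisms and compute the outer automorphisms that they induce. Each $\phi_j$ eventually appears.
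\end{proof}

Theorem~\ref{thm:correct} and Porism~\ref{por:witness} prove Theorem~\ref{thm:C}. The case $r=1$ is Theorem~\ref{thm:A}.

\section{An illustrative example}\label{sec:example}

Theorem~\ref{thm:B} cannot be strengthened to a bound for every realizing surface, so the replacement of $W$ is necessary. Let $\F=\langle a,b,c\rangle$, and let $\phi$ send $a$ to $ac$ and fix $b$ and $c$. This is the Dehn twist about $c$ on the twice-holed torus with boundary system $\{b,\ b\,aca^{-1}c^{-1}\}$.

The periodic classes are those that meet $K=\langle b,\ c,\ aca^{-1}\rangle$. The Stallings graph of $K$ consists of loops labeled $b$ and $c$ at one vertex, a loop labeled $c$ at another, and an edge labeled $a$ between them, so $y=4$. Here $W$ is a four-holed sphere, $Z$ is this Stallings graph, $\cC$ consists of the two loops labeled $c$, and $\cB$ is empty.

For $w\in\langle c,\ aca^{-1}\rangle$, apply the automorphism that sends $b$ to $bw$ and fixes $a$ and $c$. We obtain the boundary system
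\[ \{\,bw,\ \ bw\,aca^{-1}c^{-1}\,\}. \]
Both words lie in $K$, so this system is $\phi$-invariant. Its length is unbounded as $w$ varies, while $Z$ and $\cC$ stay the same.

\begin{thebibliography}{BQW23}

\bibitem[BQW23]{BQW}
E.~A. Bering IV, Y.~Qing, and D.~R. Wigglesworth, \emph{An algorithm to decide if an outer automorphism is geometric}, arXiv:2310.04402.

\bibitem[BH92]{BH}
M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem[BLM83]{BLM}
J.~S. Birman, A.~Lubotzky, and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem[CMP15]{CMP}
M.~Clay, J.~Mangahas, and A.~Pettet, \emph{An algorithm to detect full irreducibility by bounding the volume of periodic free factors}, Michigan Math. J. \textbf{64} (2015), 279--292.

\bibitem[Cul81]{Cul81}
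M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem[Cul84]{Cul84}
M.~Culler, \emph{Finite groups of outer automorphisms of a free group}, Contributions to group theory, Contemp. Math. \textbf{33}, Amer. Math. Soc., 1984, 197--207.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FH11]{FH11}
M.~Feighn and M.~Handel, \emph{The recognition theorem for $\mathrm{Out}(F_n)$}, Groups Geom. Dyn. \textbf{5} (2011), 39--106.

\bibitem[FH18]{FH18}
M.~Feighn and M.~Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. \textbf{12} (2018), 1159--1238.

\bibitem[HM20]{HM}
M.~Handel and L.~Mosher, \emph{Subgroup decomposition in $\mathrm{Out}(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020), no.~1280.

\bibitem[HT85]{HT}
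M.~Handel and W.~P. Thurston, \emph{New proofs of some results of Nielsen}, Adv. Math. \textbf{56} (1985), 173--191.

\bibitem[Hat02]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hem76]{Hem}
J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies \textbf{86}, Princeton University Press, 1976.

\bibitem[HW19]{HW}
M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019), 15--21.

\bibitem[KLV01]{KLV}
S.~Krsti\'c, M.~Lustig, and K.~Vogtmann, \emph{An equivariant Whitehead algorithm and conjugacy for roots of Dehn twist automorphisms}, Proc. Edinb. Math. Soc. (2) \textbf{44} (2001), 117--141.

\bibitem[Sta83]{Sta}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Wil18]{Wil}
H.~Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.

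\bibitem[Ye16]{Ye}
K.~Ye, \emph{When is a polynomially growing automorphism of $F_n$ geometric?}, arXiv:1605.07390.

\bibitem[Zim81]{Zim}
B.~Zimmermann, \emph{\"Uber Hom\"oomorphismen $n$-dimensionaler Henkelk\"orper und endliche Erweiterungen von Schottky-Gruppen}, Comment. Math. Helv. \textbf{56} (1981), 474--486.

\end{thebibliography}

\end{document}
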